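\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the effective transmission condition for Hamilton-Jacobi equations with an oscillatory interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achdou, Oudet and Tchou identified the limit, as $\epsilon\to0$, of planar optimal control problems whose data jump across a periodic curve with period and amplitude of order $\epsilon$. We give a short, self-contained proof of their theorem. It includes the construction of the effective Hamiltonian, uniqueness for the limit problem, and uniform convergence in the whole plane. It rests on two observations: Lipschitz subsolutions can serve as test-functions across the interface, and a truncation produces a bounded subcorrector for every test-function.
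\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of a homogenization theorem of Achdou, Oudet and Tchou \cite{AOT}. Two control systems occupy the two sides of a periodic curve $\Gamma_\epsilon\subset\R^2$, which collapses onto a line $\Gamma$ as $\epsilon\to0$. The theorem says that the value functions converge uniformly to the solution of a transmission problem across $\Gamma$. The oscillations survive in the limit through a tangential Hamiltonian $E$, a flux limiter in the terminology of Imbert and Monneau \cite{IM1,IM2}. It is the limit of ergodic constants on wider and wider strips, a construction which goes back to \cite{AT1}.

The proof in \cite{AOT} follows the scheme of Galise, Imbert and Monneau \cite{GIM}; see \cite{AT2} for a related result on two-scale interfaces. It constructs a corrector in the whole plane, finds its slopes at infinity by barriers and a blow-down, and matches these slopes with the reduced set of test-functions of \cite{IM1,IM2}. It also establishes enough structure on $E$ to apply a comparison theorem of Oudet \cite{Oudet}.

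Parts of this scheme have since been simplified in neighboring settings. Barles, Briani, Chasseigne and Imbert \cite{BBCI} found a shorter proof of comparison, also presented in \cite{BC}. It doubles the variables with a penalization adapted to the interface, and examines the possible positions of the two points. For periodic equations with defects, Achdou and Le Bris obtain the subsolution inequality from the truncated correctors \cite{ALB1}, and simplify their argument by using subcorrectors in place of correctors \cite{ALB2}. These two papers are the closest to ours in method, and we borrow both ideas.

Our proof has two main ingredients. The first, Lemma~\ref{lem:touch}, says that a supersolution may be tested against a Lipschitz function satisfying the relevant inequalities almost everywhere. It completes the tangential regularization of Barles, Briani and Chasseigne \cite{BBC} with a one-sided average in the normal direction, at a finer scale. This one lemma replaces the comparison theorems for the oscillatory problem, the cell problem and the effective problem. The second, Lemma~\ref{lem:trunc}, gives a \emph{bounded} subcorrector for an \emph{arbitrary} test-function, by an explicit truncation. Evans' perturbed test-function method \cite{Evans} then works as in periodic homogenization. We need no slopes at infinity, no reduction of the set of test-functions, no discussion of flat parts of the Hamiltonians, and no doubling of variables at the interface. The only results on viscosity solutions that we quote are the textbook facts on continuous Hamiltonians listed in \S~\ref{sec:classical}.

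The rest of \S~\ref{sec:intro} contains the setting and the statement. Section~\ref{sec:weak} deals with Lipschitz test-functions and comparison, \S~\ref{sec:E} with the Hamiltonian $E$, and \S~\ref{sec:proof} with convergence.

\subsection{The geometry}

Let $(e_1,e_2)$ be the canonical basis of $\R^2$, and let $g\in C^1(\R)$ be $1$-periodic. The index $i$ takes the values $L,R$, and $\sigma^L=-1$, $\sigma^R=1$. Set
\begin{align*}
\Gamma_\epsilon&=\{x_1=\epsilon g(x_2/\epsilon)\},&
\Omega^i_\epsilon&=\{\sigma^i(x_1-\epsilon g(x_2/\epsilon))>0\},\\
\Gamma&=\{x_1=0\},& \Omega^i&=\{\sigma^ix_1>0\}.
\end{align*}
All our equations are posed on sets of the form
\[
X=X^L\cup X^R,\qquad X^i=\{x\in\R^2:\ 0\le\sigma^i(x_1-\gamma(x_2))\le\rho\}.
\]
Three cases occur:
\begin{itemize}
\item the \emph{oscillatory geometry}: $\gamma=\epsilon g(\cdot/\epsilon)$ and $\rho=\infty$;
\item the \emph{flat geometry}: $\gamma=0$ and $\rho=\infty$;
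\item the \emph{strip} $X=S_\rho$: $\gamma=g$ and $0<\rho<\infty$.
\end{itemize}
For $x\in\partial X^i$, let $\nu^i(x)=\pm(1,-\gamma'(x_2))$ be the normal vector pointing into $X^i$. In the interior of $X^i$, set $\nu^i=0$. A function of two variables is called \emph{periodic} if it is $1$-periodic in the second one.

\subsection{The optimal control problem}

The assumptions are those of \cite{AOT}, and they are in force throughout.
\begin{description}
\item[{[H0]}] $A^L,A^R$ are disjoint nonempty compact subsets of a metric space. The dynamics $f^i:\R^2\times A^i\to\R^2$ are bounded, continuous, and $L_f$-Lipschitz in $x$.
\item[{[H1]}] The costs $\ell^i:\R^2\times A^i\to\R$ are bounded and continuous, with a modulus of continuity $\omega_\ell$ in $x$ which is independent of the control.
\item[{[H2]}] The sets $\mathrm{FL}^i(x)=\{(f^i(x,a),\ell^i(x,a)):a\in A^i\}$ are closed and convex.
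\item[{[H3]}] For some $\delta_0>0$, the sets $F^i(x)=f^i(x,A^i)$ contain $B(0,\delta_0)$ for all $\epsilon$ and all $x\in\Gamma_\epsilon$.
\end{description}
An admissible trajectory consists of a Lipschitz curve $y:\R_+\to\R^2$ and a measurable control $a:\R_+\to A^L\cup A^R$ such that, for almost every $t$,
\[
y(t)\in\overline{\Omega^i_\epsilon}\quad\hbox{and}\quad \dot y(t)=f^i(y(t),a(t)),
\qquad\hbox{where $i=i(t)$ is given by } a(t)\in A^i.
\]
For a fixed $\lambda>0$, the value function is
\[
v_\epsilon(x)=\inf\left\{\int_0^\infty \ell^{i(t)}(y(t),a(t))e^{-\lambda t}\,dt:\ (y,a)\hbox{ admissible},\ y(0)=x\right\}.
\]

\subsection{The Hamilton-Jacobi equations}

\subsubsection{Test-functions and Hamiltonians}

A \emph{test-function} is a continuous function $\phi$ on $X$ whose restrictions $\phi^i$ to $X^i$ are of class $C^1$. Set
\begin{align*}
H^i(x,q)&=\max\{-q\cdot f^i(x,a)-\ell^i(x,a):\ a\in A^i\},\\
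H^i_{\rm in}(x,q)&=\max\{-q\cdot f^i(x,a)-\ell^i(x,a):\ a\in A^i,\ f^i(x,a)\cdot\nu^i(x)\ge0\},
\end{align*}
and
\begin{equation}\label{eq:operator}
\cH[\phi](x)=\max_{i:\ x\in X^i}H^i_{\rm in}(x,D\phi^i(x)).
\end{equation}
In the flat geometry, and only there, a function $E:\R^2\to\R$ is also given, and for $x\in\Gamma$ \emph{the maximum in \eqref{eq:operator} includes the further term $E(x_2,\partial_{2}\phi(x))$}.

\subsubsection{Definition of viscosity solutions}

\begin{definition}
Let $\eta\ge0$ and $c\in\R$. An upper (resp.\ lower) semi-continuous function $u:X\to\R$ is a viscosity subsolution (resp.\ supersolution) of
\begin{equation}\label{eq:general}
\eta u+\cH[u]=c\quad\hbox{in }X
\end{equation}
if $\eta u(x)+\cH[\phi](x)\le c$ (resp.\ $\ge c$) whenever $\phi$ is a test-function and $u-\phi$ has a local maximum (resp.\ minimum) at $x$ relative to $X$. A viscosity solution is a continuous function with both properties.
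\end{definition}
As usual, $\phi$ only needs to be defined near $x$, and the extremum may be assumed strict.

\subsubsection{The truncated cell problem}

Fix $s,p\in\R$ and $\bar x=(0,s)$. On the strip $S_\rho$, take the frozen dynamics $f^i(\bar x,a)$ and costs $\ell^i(\bar x,a)+p\,e_2\cdot f^i(\bar x,a)$. Their Hamiltonians are $q\mapsto H^i(\bar x,q+pe_2)$. With $\cH$ built from these data, the truncated cell problem is
\begin{equation}\label{eq:cell}
\cH[\chi]=c\quad\hbox{in }S_\rho,\qquad \chi\hbox{ periodic}.
\end{equation}
In \cite{AOT}, the same problem is written in the coordinates $(y_1-g(y_2),y_2)$, in which $S_\rho$ becomes $[-\rho,\rho]\times\R$.

\subsection{Main result}

\begin{theorem}[Achdou, Oudet and Tchou]\label{th:main}
\
\begin{enumerate}
\item[(i)] For all $s,p\in\R$ and $\rho>0$, there is exactly one constant $c=\lambda_\rho(s,p)$ for which \eqref{eq:cell} has a viscosity solution. The limit
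\[
E(s,p)=\lim_{\rho\to\infty}\lambda_\rho(s,p)
\]
exists and is finite.
\item[(ii)] With this function $E$, the effective problem
\begin{equation}\label{eq:eff}
\left\{
\begin{array}{ll}
\lambda v+H^i(x,Dv)=0&\hbox{in }\Omega^i,\\[3pt]
\lambda v+\max\left(E(x_2,\partial_2v),\,H^L_{\rm in}(x,Dv^L),\,H^R_{\rm in}(x,Dv^R)\right)=0&\hbox{on }\Gamma
\end{array}\right.
\end{equation}
has a unique bounded viscosity solution $v$, and $v_\epsilon\to v$ uniformly in $\R^2$ as $\epsilon\to0$.
\end{enumerate}
\end{theorem}

Three comments relate this statement to that of \cite{AOT}.
\begin{enumerate}
\item Problem \eqref{eq:eff} is \eqref{eq:general} in the flat geometry, with $\eta=\lambda$ and $c=0$. The Hamiltonian $\max(H^L_{\rm in},H^R_{\rm in})$ is called $H_\Gamma$ in \cite{AOT}.
\item Part (ii) is the main theorem of \cite{AOT}, where $g$ is assumed to be $C^2$. Part (i) is the construction of $E$ given there. We prove both.
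\item The data are neither periodic nor controllable far from $\Gamma$, and relaxed semi-limits by themselves only give local uniform convergence. Uniformity in $\R^2$ is obtained in \S~\ref{sec:uniform}.
\end{enumerate}

\section{Lipschitz test-functions and a comparison principle}\label{sec:weak}

\subsection{Classical facts}\label{sec:classical}

Let $M$ be a bound for $|f^i|$ and $|\ell^i|$. Set $\delta=\delta_0/2$ and $\Sigma=\{|x_1|<\delta/L_f\}$. A point $x\in\Sigma$ is within distance $\delta/L_f$ of $\Gamma_\epsilon$ for small $\epsilon$. By [H0] and [H3], the support function of the compact convex set $F^i(x)$ is then at least $\delta$ on the unit circle. Hence
\begin{equation}\label{eq:control}
\overline B(0,\delta)\subset F^i(x)\qquad\hbox{for }x\in\Sigma.
\end{equation}
From now on, $\epsilon$ is so small that $\Gamma_\epsilon\subset\Sigma$. The Hamiltonians satisfy
\begin{equation}\label{eq:structure}
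\left\{
\begin{array}{l}
H^i(x,\cdot)\hbox{ is convex and $M$-Lipschitz},\qquad |H^i(x,0)|\le M,\\[2pt]
|H^i(x,q)-H^i(x',q)|\le L_f|q||x-x'|+\omega_\ell(|x-x'|),\\[2pt]
H^i(x,q)\ge\delta|q|-M\quad\hbox{for }x\in\Sigma.
\end{array}\right.
\end{equation}
We use the following facts on the equation $\eta u+H(x,Du)=c$ in an open subset of $\R$ or $\R^2$, with $H$ continuous; see \cite[Chapters II and V]{BCD}.
\begin{description}
\item[(F1)] If $H$ is convex in $q$, a locally Lipschitz function is a viscosity subsolution if and only if it satisfies the inequality almost everywhere. If $H$ is coercive uniformly in $x$, bounded subsolutions are locally Lipschitz, with bounded gradient.
\item[(F2)] The upper (resp.\ lower) relaxed semi-limit of locally uniformly bounded subsolutions (resp.\ supersolutions) is a subsolution (resp.\ supersolution). The Hamiltonians may vary, provided they converge locally uniformly.
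\item[(F3)] Let $H$ satisfy the first two lines of \eqref{eq:structure}, let $u$ be a subsolution and $w$ a supersolution, and let $\theta\in C^1$. If $u-w-\theta$ has a local maximum at $\bar x$, then $\eta(u-w)(\bar x)\le M|D\theta(\bar x)|$.
\end{description}
Fact (F3) is the usual doubling of variables: maximize $u(x)-w(x')-\theta(x)-|x-\bar x|^2-|x-x'|^2/\kappa$ and let $\kappa\to0$.

Here is a consequence. Let $u,w$ be bounded on $\R^2$, and respectively upper and lower semi-continuous. Suppose that they are a subsolution and a supersolution of $\lambda u+H^i(x,Du)=0$ near each point of $\Omega^i\setminus\Sigma$, for $i=L,R$. Then
\begin{equation}\label{eq:maxprinciple}
\sup_{\R^2}(u-w)\le\sup_\Sigma(u-w)_+ .
\end{equation}
Indeed, let $\theta_\alpha(x)=\alpha\sqrt{1+|x|^2}$ with $\alpha>0$. At a maximum point $\bar x$ of $u-w-\theta_\alpha$, either $\bar x\in\Sigma$, or $(u-w)(\bar x)\le M\alpha/\lambda$ by (F3). Now let $\alpha\to0$.

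\subsection{An equivalent notion of solution}

In the rest of \S~\ref{sec:weak}, $E(s,p)$ is any continuous function which is convex and $M$-Lipschitz in $p$. Define $\cH^\sharp[\phi]$ in the same way as $\cH[\phi]$, with $H^i$ in place of $H^i_{\rm in}$. The function $\cH^\sharp[\phi]$ is upper semi-continuous on $X$.

\begin{definition}
A weak supersolution of \eqref{eq:general} is a viscosity supersolution of $\eta u+\cH^\sharp[u]=c$.

A weak subsolution is an upper semi-continuous function $u$ which is a viscosity subsolution in the interior of each $X^i$, is Lipschitz near each point of $\partial X^L\cup\partial X^R$, and, in the flat geometry, satisfies
\begin{equation}\label{eq:trace}
\eta u(0,s)+E\left(s,\tfrac{d}{ds}u(0,s)\right)\le c\qquad\hbox{for a.e. }s.
\end{equation}
A weak solution is a function with both properties.
\end{definition}

These notions involve the Hamiltonians only, and not the control data. The next lemma is known in substance, see \cite{IM1,IM2,BBC}.

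\begin{lemma}\label{lem:equiv}
For problems \eqref{eq:cell} and \eqref{eq:eff}, weak solutions and viscosity solutions coincide.
\end{lemma}

\begin{proof}
\emph{Supersolutions.} One implication follows from $\cH\le\cH^\sharp$. Conversely, let $u$ be a weak supersolution, and let $u-\phi$ have a local minimum at a point $x$ of a boundary curve $\{z_1-\gamma(z_2)=k\}$. For each $i$ with $x\in X^i$, the minimax theorem on $\mathrm{FL}^i(x)\times\R_+$ gives
\[
H^i_{\rm in}(x,q)=\max_{a\in A^i}\,\inf_{t\ge0}\left(-(q-t\nu^i(x))\cdot f^i(x,a)-\ell^i(x,a)\right)
=\inf_{t\ge0}H^i(x,q-t\nu^i(x)).
\]
By coercivity, the last infimum is attained; let $t^i$ be a minimizer for $q=D\phi^i(x)$. Set $\tilde\phi(z)=\phi(z)-t^i|z_1-\gamma(z_2)-k|$ for $z\in X^i$ near $x$. Then $u-\tilde\phi$ also has a local minimum at $x$, and $\cH^\sharp[\tilde\phi](x)=\cH[\phi](x)$. This gives the required inequality.

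\emph{Subsolutions.} A continuous viscosity subsolution $u$ is locally Lipschitz near the boundary curves, by (F1) and continuity. In the flat geometry, if $\psi\in C^1(\R)$ and $u(0,\cdot)-\psi$ has a local maximum at $s$, then $u-\psi(x_2)-K|x_1|$ has one at $(0,s)$ for $K$ large. So \eqref{eq:trace} holds in the viscosity sense, hence almost everywhere.

Conversely, let $u$ be a weak subsolution, and let $u-\phi$ have a local maximum at $x\in\partial X^i$. The inequality involving $E$ follows from \eqref{eq:trace} and (F1). Take $(\xi,l)\in\mathrm{FL}^i(x)$ with $\xi\cdot\nu^i(x)>0$. For almost every $z\in X^i$, as $z\to x$,
\[
-Du(z)\cdot\xi-l\le H^i(x,Du(z))\le c-\eta u(x)+o(1).
\]
For small $t>0$, the segment $(x,x+t\xi]$ lies in the interior of $X^i$. Integrating along almost every nearby parallel segment in $X^i$, and using the continuity of $u$, we get
\[
\phi(x)-\phi(x+t\xi)\le u(x)-u(x+t\xi)\le t\,(l+c-\eta u(x))+o(t).
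\]
Hence $\eta u(x)-D\phi^i(x)\cdot\xi-l\le c$. By [H2] and \eqref{eq:control}, every pair in $\mathrm{FL}^i(x)$ with $\xi\cdot\nu^i(x)=0$ is a limit of pairs with $\xi\cdot\nu^i(x)>0$. Therefore $\eta u(x)+H^i_{\rm in}(x,D\phi^i(x))\le c$.
\end{proof}

\subsection{Lipschitz test-functions}

The following lemma holds in each of the three geometries, for any continuous Hamiltonians $H^i$ which are convex in $q$.

\begin{lemma}\label{lem:touch}
Let $w$ be a weak supersolution of \eqref{eq:general}, and let $\bar x\in X$, $\mu\in\R$. Suppose that, near $\bar x$, the function $u$ is Lipschitz and satisfies
\[
H^i(x,Du)\le\mu\quad\hbox{a.e. in }X^i,\qquad i=L,R.
\]
In the flat geometry, suppose also that $E(s,\frac d{ds}u(0,s))\le\mu$ for a.e.\ $s$ such that $(0,s)$ is near $\bar x$. If $w-u$ has a local minimum at $\bar x$, then $\eta w(\bar x)+\mu\ge c$.
\end{lemma}

\begin{proof}
The change of variables $x\mapsto(x_1-\gamma(x_2),x_2)$ preserves test-functions, and it keeps the Hamiltonians continuous and convex. So we may assume that $\gamma=0$. We construct test-functions $\phi_\kappa$ with uniformly bounded gradients such that, as $\kappa\to0^+$,
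\begin{equation}\label{eq:approx}
\phi_\kappa\to u\quad\hbox{and}\quad\cH^\sharp[\phi_\kappa]\le\mu+o(1),
\qquad\hbox{uniformly in a neighborhood of $\bar x$ in $X$}.
\end{equation}
Suppose first that $\bar x_1=0$. Set
\[
U^i(x)=\int_0^1\!\!\int_0^1u(x_1+\sigma^i\kappa^2\alpha,\;x_2+\kappa\beta)\,d\alpha\,d\beta,
\qquad
\psi(s)=\int_0^1u(0,s+\kappa\beta)\,d\beta.
\]
These functions are $C^1$. For $x\in X^i$ near $\bar x$, the vector $DU^i(x)$ is the mean of $Du$ over a small rectangle contained in $X^i$. Jensen's inequality and the continuity of the Hamiltonians give
\[
H^i(x,DU^i(x))\le\mu+o(1),\qquad\hbox{and, in the flat geometry,}\qquad E(s,\psi'(s))\le\mu+o(1).
\]
We glue the three functions together by setting
\[
\phi_\kappa(x)=U^i(x)-U^i(0,x_2)+\psi(x_2)\qquad\hbox{for }x\in X^i.
\]
This is a test-function with trace $\psi$, and $\phi_\kappa\to u$ uniformly. Consider the difference quotient $Q(t,s)=(u(t,s+\kappa)-u(t,s))/\kappa$. If $K$ is a Lipschitz constant of $u$, then $Q$ is $2K/\kappa$-Lipschitz in $t$. Thus
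\[
|D\phi^i_\kappa(x)-DU^i(x)|=\left|\int_0^1\left(Q(0,x_2)-Q(\sigma^i\kappa^2\alpha,x_2)\right)d\alpha\right|\le2K\kappa,
\]
and \eqref{eq:approx} follows.

If $\bar x_1\ne0$, then $\bar x$ belongs to a single $X^i$. We take for $\phi_\kappa$ the average $U^i$ with $-\sigma^i$ in place of $\sigma^i$. The rectangles then stay in $X^i$ even if $|\bar x_1|=\rho$, and Jensen's inequality gives \eqref{eq:approx}.

In both cases, $w-\phi_\kappa+|x-\bar x|^2$ has local minimum points $x_\kappa\to\bar x$ with $w(x_\kappa)\to w(\bar x)$. The supersolution inequality at $x_\kappa$ yields $c\le\eta w(x_\kappa)+\mu+o(1)$.
\end{proof}

\subsection{The comparison principle}

\begin{corollary}\label{cor:comparison}
Let $H^L,H^R$ satisfy \eqref{eq:structure}. If $u$ is a bounded weak subsolution and $w$ a bounded weak supersolution of \eqref{eq:eff}, then $u\le w$.
\end{corollary}

\begin{proof}
Let $\bar x$ be a maximum point of $u-w-\theta_\alpha$. We claim that $\lambda(u-w)(\bar x)\le M\alpha$. If $\bar x\notin\Gamma$, this is (F3). If $\bar x\in\Gamma$, it follows from Lemma~\ref{lem:touch}, which applies to $u-\theta_\alpha$ with any $\mu>-\lambda u(\bar x)+M\alpha$. Thus $u-w-\theta_\alpha\le M\alpha/\lambda$ in $\R^2$, and we let $\alpha\to0$.
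\end{proof}

\section{The effective Hamiltonian}\label{sec:E}

In this section, $(H^L,H^R)$ is any pair satisfying \eqref{eq:structure}. Fix $s,p\in\R$ and $\bar x=(0,s)$. Let $Y^i=\{\sigma^i(y_1-g(y_2))>0\}$, and set
\[
h(y,q)=H^i(\bar x,q+pe_2)\qquad\hbox{for }y\in Y^i.
\]
A \emph{subcorrector at level $c$}, on $S_\rho$ or on $\R^2$, is a periodic Lipschitz function $\chi$ such that $h(y,D\chi)\le c$ almost everywhere. By (F1), the subcorrectors on $S_\rho$ are exactly the weak subsolutions of \eqref{eq:cell}.

The function $0$ is a subcorrector at level $C=M(1+|p|)$. Every subcorrector at level $C$ satisfies
\begin{equation}\label{eq:gradient}
|D\chi+pe_2|\le(C+M)/\delta\quad\hbox{a.e.},
\end{equation}
so its Lipschitz constant is bounded independently of $\rho$. By (F1) and (F2), the subcorrector inequality passes to locally uniform limits.

\subsection{Ergodic constants in truncated domains}

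We combine the vanishing discount argument of \cite{LPV} with Perron's method \cite{Ishii}.

\begin{proposition}\label{prop:cell}
There is exactly one constant $c=\lambda_\rho(s,p)$ for which \eqref{eq:cell} has a weak solution $\chi_\rho$. It is the smallest level of a subcorrector on $S_\rho$.
\end{proposition}

\begin{proof}
For $\eta>0$, let $\cS_\eta$ be the set of periodic Lipschitz functions $u$ on $S_\rho$ such that
\[
\eta u\ge-C\qquad\hbox{and}\qquad\eta u+h(y,Du)\le0\quad\hbox{a.e.}
\]
It contains the constant $-C/\eta$. Its elements satisfy $|\eta u|\le C$, and they are subcorrectors at level $C$. Thus $\cS_\eta$ is compact for uniform convergence. It is also stable under the maximum of two functions, so it has a largest element $w_\eta$.

This function is a weak supersolution of $\eta w+\cH[w]=0$ in $S_\rho$. Otherwise, some test-function $\phi$ touches $w_\eta$ from below at a point $\bar y$ where $\eta\phi+\cH^\sharp[\phi]<0$. For small $\kappa>0$, replace $w_\eta$ by $\max(w_\eta,\phi+\kappa^2-|y-\bar y|^2)$ in $B(\bar y,\kappa)\cap S_\rho$, and repeat this change periodically. The result belongs to $\cS_\eta$ and exceeds $w_\eta$ at $\bar y$, a contradiction.

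By \eqref{eq:gradient}, along a sequence $\eta\to0$, the functions $w_\eta-\min w_\eta$ converge uniformly to some $\chi_\rho$, and $-\eta w_\eta$ converges uniformly to a constant $c$. Then $\chi_\rho$ is a subcorrector at level $c$. It is also a weak supersolution of \eqref{eq:cell}: a strict local minimum point of $\chi_\rho-\phi$ is a limit of local minimum points of $w_\eta-\phi$, and $\cH^\sharp[\phi]$ is upper semi-continuous.

Finally, let $\chi$ be any weak solution of \eqref{eq:cell}, with constant $c$, and let $u$ be any subcorrector on $S_\rho$, at level $\mu$. By periodicity, $\chi-u$ attains its minimum, so $c\le\mu$ by Lemma~\ref{lem:touch}. Since $\chi$ is itself a subcorrector at level $c$, the constant $c$ is the smallest level. In particular, it is unique.
\end{proof}

\subsection{Passage to the limit as $\rho\to\infty$}

The next result is the analogue of the inf-sup formula for Ma\~n\'e's critical value \cite{CIPP}.

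\begin{corollary}\label{cor:E}
The limit $E(s,p)=\lim_{\rho\to\infty}\lambda_\rho(s,p)$ exists, and it is the smallest level of a subcorrector on $\R^2$. The function $E$ is continuous, and it is convex and $M$-Lipschitz in $p$.
\end{corollary}

\begin{proof}
Subcorrectors can be restricted to smaller strips. So $\lambda_\rho$ is nondecreasing in $\rho$, and it is at most the level of any subcorrector on $\R^2$. In particular, $\lambda_\rho\le C$. By \eqref{eq:gradient}, a subsequence of the $\chi_\rho$ converges locally uniformly after subtraction of constants. Its limit $\chi$ is a subcorrector on $\R^2$ at level $E(s,p)$. This proves the first assertion.

Convexity in $p$ follows by taking convex combinations of subcorrectors. Moreover, $\chi$ is a subcorrector for the parameters $(s',p')$ at level
\[
E(s,p)+M|p-p'|+L_f\,\frac{C+M}{\delta}\,|s-s'|+\omega_\ell(|s-s'|).
\]
Exchanging $(s,p)$ and $(s',p')$ gives the remaining properties.
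\end{proof}

\subsection{Bounded subcorrectors}

\begin{lemma}\label{lem:trunc}
Let $b^L,b^R\in\R$, let $P(y)=b^iy_1$ for $y\in\overline{\Omega^i}$, and let
\[
\mu=\max\left(E(s,p),\ H^L(\bar x,b^Le_1+pe_2),\ H^R(\bar x,b^Re_1+pe_2)\right).
\]
There is a bounded Lipschitz function $\zeta$ such that $h(y,DP+D\zeta)\le\mu$ a.e.\ in $\R^2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a subcorrector on $\R^2$ at level $E(s,p)$. By periodicity, there is a constant $K$ such that $|\chi-P|<K$ on $\{|y_1|\le\|g\|_\infty\}$. Set
\[
\zeta=\max\left(-K,\,\min(K,\,\chi-P)\right).
\]
Almost everywhere on $\{|\chi-P|<K\}$, we have $DP+D\zeta=D\chi$, and the inequality holds. On the complement, $D\zeta=0$ almost everywhere and $|y_1|>\|g\|_\infty$. There, $y\in Y^i$ if and only if $y\in\Omega^i$, so $h(y,DP)=H^i(\bar x,b^ie_1+pe_2)\le\mu$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

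\subsection{Properties of the value function}

\begin{lemma}\label{lem:value}
The function $v_\epsilon$ is bounded by $M/\lambda$ and is $2M/\delta$-Lipschitz in $\Sigma$. It is a weak solution of $\lambda u+\cH[u]=0$ in the oscillatory geometry.
\end{lemma}

\begin{proof}
By \eqref{eq:control} and Filippov's measurable selection lemma, every curve in $\Sigma$ with speed at most $\delta$ is admissible for some control. Admissible trajectories therefore exist from every point: use a constant control until $\Gamma_\epsilon$ is reached, and then stop. Hence $|v_\epsilon|\le M/\lambda$. Trajectories can be cut and concatenated, so for $T>0$,
\begin{equation}\label{eq:dpp}
v_\epsilon(x)=\inf_{(y,a),\ y(0)=x}\left(\int_0^T\ell^{i(t)}(y,a)e^{-\lambda t}\,dt+e^{-\lambda T}v_\epsilon(y(T))\right).
\end{equation}
For $x,x'\in\Sigma$, following the segment $[x,x']$ at speed $\delta$ gives $v_\epsilon(x)\le v_\epsilon(x')+2M|x-x'|/\delta$.

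In the open set $\Omega^i_\epsilon$, it is a classical consequence of \eqref{eq:dpp} that the upper and lower semi-continuous envelopes of $v_\epsilon$ are a subsolution and a supersolution of $\lambda u+H^i(x,Du)=0$; see \cite[Chapters III and V]{BCD}. The envelopes agree in $\Sigma$, hence everywhere by \eqref{eq:maxprinciple}. So $v_\epsilon$ is continuous and is a weak subsolution.

It remains to check the supersolution inequality at $x\in\Gamma_\epsilon$. Suppose that $\phi$ touches $v_\epsilon$ from below at $x$, and that $\lambda\phi+\cH^\sharp[\phi]<-\kappa<0$ at $x$, hence near $x$. Let $(y,a)$ be an admissible trajectory starting from $x$. For almost every $t$ such that $y(t)\in\Gamma_\epsilon$, the vector $\dot y(t)$ is tangent to $\Gamma_\epsilon$, so that $D\phi^L\cdot\dot y=D\phi^R\cdot\dot y$. Therefore, for a small $T>0$ independent of the trajectory, for a.e.\ $t<T$, and with $i=i(t)$,
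\[
\frac d{dt}\left(e^{-\lambda t}\phi(y)\right)=e^{-\lambda t}\left(D\phi^i(y)\cdot f^i(y,a)-\lambda\phi(y)\right)\ge e^{-\lambda t}\left(\kappa-\ell^i(y,a)\right).
\]
Integrating, and using $v_\epsilon\ge\phi$ in \eqref{eq:dpp}, we get $v_\epsilon(x)\ge\phi(x)+\kappa\int_0^Te^{-\lambda t}dt$. This contradicts $v_\epsilon(x)=\phi(x)$.
\end{proof}

\subsection{Local uniform convergence}

We allow the Hamiltonians to vary along the sequence. This does not change the proof, and it will give uniformity.

\begin{proposition}\label{prop:local}
Let $\epsilon_n\to0$. Let $H^i_n$ satisfy \eqref{eq:structure} and converge locally uniformly to $H^i$. Let $u_n$ be a weak solution of $\lambda u+\cH[u]=0$ for the interface $\Gamma_{\epsilon_n}$ and the Hamiltonians $H^i_n$. Suppose that the $u_n$ are uniformly bounded in $\R^2$ and uniformly Lipschitz in $\Sigma$. Then $u_n$ converges locally uniformly to the unique bounded weak solution of \eqref{eq:eff}, where $E$ is associated with $(H^L,H^R)$ by Corollary~\ref{cor:E}.
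\end{proposition}

\begin{proof}
Consider the relaxed semi-limits
\[
\overline u(x)=\limsup_{n\to\infty,\ x'\to x}u_n(x'),\qquad
\underline u(x)=\liminf_{n\to\infty,\ x'\to x}u_n(x').
\]
In $\Sigma$, they are Lipschitz and equal the pointwise upper and lower limits. We show that they are a weak subsolution and a weak supersolution of \eqref{eq:eff}. Corollary~\ref{cor:comparison} then gives both $\overline u=\underline u$ and uniqueness. By (F2), only the conditions at the points $\bar x=(0,s)\in\Gamma$ have to be checked.

\medskip\noindent\textbf{Step 1: the subsolution inequality.}
Let $\psi\in C^1(\R)$ be such that $s$ is the only maximum point of $\overline u(0,\cdot)-\psi$ on an interval $[s-r,s+r]$, and set $p=\psi'(s)$. By (F1), it suffices to prove that $\lambda\overline u(\bar x)+E(s,p)\le0$.

Fix $\rho>0$, and pass to a subsequence such that $u_n(\bar x)\to\overline u(\bar x)$. Let $x^n$ maximize
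\[
u_n(x)-\psi(x_2)-\epsilon_n\chi_\rho(x/\epsilon_n)\qquad\hbox{over }\{x\in\epsilon_nS_\rho:\ |x_2-s|\le r\}.
\]
The function $\chi_\rho$ is bounded, the strips $\epsilon_nS_\rho$ shrink to $\Gamma$, and the $u_n$ are uniformly Lipschitz in $\Sigma$. Hence $x^n\to\bar x$ and $u_n(x^n)\to\overline u(\bar x)$. Set
\[
y^n=x^n/\epsilon_n,\qquad V_n(y)=\frac{u_n(\epsilon_ny)-\psi(\epsilon_ny_2)}{\epsilon_n}.
\]
For large $n$, the function $\chi_\rho-V_n$ has a local minimum at $y^n$ relative to $S_\rho$. For almost every $y\in Y^i\cap B(y^n,1)$, with $x=\epsilon_ny\in\Omega^i_{\epsilon_n}$, we have
\begin{align*}
h(y,DV_n(y))&=H^i\left(\bar x,Du_n(x)+(p-\psi'(x_2))e_2\right)\\
&=H^i_n(x,Du_n(x))+o(1)\le-\lambda\overline u(\bar x)+o(1),
\end{align*}
uniformly in $y$. Lemma~\ref{lem:touch}, applied to the supersolution $\chi_\rho$ of \eqref{eq:cell}, yields $\lambda_\rho(s,p)\le-\lambda\overline u(\bar x)+o(1)$. Let $n\to\infty$, and then $\rho\to\infty$.

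\medskip\noindent\textbf{Step 2: the supersolution inequality.}
Let $\phi$ be a test-function for the flat geometry such that $\underline u-\phi$ has a strict local minimum at $\bar x$. Write $D\phi^i(\bar x)=b^ie_1+pe_2$, and take $P$, $\mu$ and $\zeta$ from Lemma~\ref{lem:trunc}. Then $\mu=\cH^\sharp[\phi](\bar x)$, so we must prove that $\lambda\underline u(\bar x)+\mu\ge0$. Set
\[
\phi_n(x)=\phi(x)+\epsilon_n\zeta(x/\epsilon_n).
\]
Since $\zeta$ is bounded, $\phi_n\to\phi$ uniformly. Along a subsequence, $u_n-\phi_n$ therefore has local minimum points $x^n\to\bar x$ with $u_n(x^n)\to\underline u(\bar x)$.

For $x\notin\Gamma$, we have $DP(x/\epsilon_n)=DP(x)$, and $D\phi(x)=pe_2+DP(x)+o(1)$ as $x\to\bar x$. Given $\kappa>0$, there is thus a ball $B$ centered at $\bar x$ such that, for large $n$ and a.e.\ $x\in B\cap\Omega^i_{\epsilon_n}$,
\[
H^i_n(x,D\phi_n(x))\le h\left(y,DP(y)+D\zeta(y)\right)+\kappa\le\mu+\kappa,\qquad y=x/\epsilon_n\in Y^i.
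\]
Lemma~\ref{lem:touch}, applied to the supersolution $u_n$ at $x^n$, yields $\lambda u_n(x^n)+\mu+\kappa\ge0$. Let $n\to\infty$, and then $\kappa\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:uniform}

Part (i) follows from Proposition~\ref{prop:cell}, Corollary~\ref{cor:E} and Lemma~\ref{lem:equiv}. By Lemma~\ref{lem:value} and Proposition~\ref{prop:local} with $H^i_n=H^i$, the functions $v_\epsilon$ converge locally uniformly to the unique bounded weak solution $v$ of \eqref{eq:eff}. By Lemma~\ref{lem:equiv}, $v$ is also the unique bounded viscosity solution.

It remains to show that $(v_\epsilon)$ is uniformly Cauchy as $\epsilon\to0$. Suppose that it is not. By \eqref{eq:maxprinciple}, there are then $\kappa>0$, sequences $\epsilon_n,\epsilon'_n\to0$, and points $x^n\in\Sigma$ such that
\begin{equation}\label{eq:notcauchy}
|v_{\epsilon_n}(x^n)-v_{\epsilon'_n}(x^n)|\ge\kappa.
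\end{equation}
Choose $\tau_n\in\epsilon_n\Z$ and $\tau'_n\in\epsilon'_n\Z$ such that $\tau_n-x^n_2\to0$ and $\tau'_n-x^n_2\to0$. Along a subsequence, the points $x^n-\tau_ne_2$ and $x^n-\tau'_ne_2$ have a common limit.

Conditions \eqref{eq:structure} are invariant under vertical translations. By Ascoli's theorem, along a further subsequence, the Hamiltonians $H^i(\cdot+\tau_ne_2,\cdot)$ converge locally uniformly. Since $\tau_n-\tau'_n\to0$, the Hamiltonians $H^i(\cdot+\tau'_ne_2,\cdot)$ have the same limits.

The translations by $\tau_ne_2$ and $\tau'_ne_2$ preserve $\Gamma_{\epsilon_n}$ and $\Gamma_{\epsilon'_n}$ respectively. So Proposition~\ref{prop:local} applies to both $v_{\epsilon_n}(\cdot+\tau_ne_2)$ and $v_{\epsilon'_n}(\cdot+\tau'_ne_2)$, and these two sequences converge locally uniformly to the same continuous function. This contradicts \eqref{eq:notcauchy}. \qed

\end{document}
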